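\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\rnni}{\mathrm{RNNI}}
\newcommand{\nni}{\mathrm{NNI}}
\newcommand{\findpath}{\textsc{FindPath}}
\newcommand{\fp}{\mathrm{FP}}
\newcommand{\np}{\mathbf{NP}}
\renewcommand{\O}{\mathcal O}

\title[$\rnni$ distance by gluing leaves]{Computing shortest paths between ranked phylogenetic trees by gluing leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rearrangement distances between phylogenetic trees are usually hard to compute.
The ranked nearest neighbour interchange distance is an exception: Collienne and Gavryushkin showed, by a long case analysis, that a greedy algorithm finds shortest paths in quadratic time.

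We give a short and self-contained proof of their theorem.
Gluing two leaves together turns a ranked tree into a ranked tree with one leaf fewer, and a move that changes the rank of their most recent common ancestor has no effect on the glued tree.
The theorem follows from this observation by induction on the number of leaves.
\end{abstract}

\maketitle

A natural way to compare two evolutionary histories is to count the rearrangements needed to turn one tree into the other.
For nearest neighbour interchange ($\nni$), subtree prune and regraft, and tree bisection and reconnection, finding this number is $\np$-hard \cite{DasGupta, BS, AS}.
The picture changes when trees also record the order of divergence events.
Gavryushkin, Whidden, and Matsen \cite{GWM} introduced the ranked nearest neighbour interchange ($\rnni$) graph on such trees, and Collienne and Gavryushkin \cite[Theorem~1]{CG} proved that their algorithm $\findpath$ finds a shortest path in this graph in $\O(n^2)$ time for trees on $n$ leaves.

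The proof in \cite{CG} takes a minimal counterexample and compares the runs of $\findpath$ from two neighbouring trees.
The types and positions of the moves involved give nine cases, three of which split further.
A second proof can be assembled from lattice theory.
Collienne, Elmes, Fischer, Bryant, and Gavryushkin \cite{CEFBG} identified the $\rnni$ graph with the graph of maximal chains in the partition lattice, which is semimodular.
Abels \cite{Abels} had shown that the distance between two maximal chains in a semimodular lattice of finite height is the number of inversions of their Jordan--H\"older permutation.
Herscovici \cite{Herscovici} studied the shortest paths in that setting, and Hayashi and Hirai \cite{HH} sketch an inductive proof of Abels's formula.
This route avoids the case analysis, but one has to construct the Jordan--H\"older map, prove that it is a permutation, determine how a move affects it, and show that some move always removes an inversion.

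In this paper we give a proof that neither compares runs from neighbouring trees nor attaches a permutation to a pair of trees.
For two leaves $x$ and $y$ of a tree $T$, let $r_{xy}(T)$ be the rank of their most recent common ancestor, and let $T^{xy}$ be the smaller tree obtained by gluing $x$ to $y$.
A single move cannot change both $r_{xy}(T)$ and $T^{xy}$, and as a result the $\rnni$ distance $d$ satisfies
\[
d(T,R) \geq |r_{xy}(T) - r_{xy}(R)| + d(T^{xy}, R^{xy}).
\]
This inequality (Proposition~\ref{prop:glue}) takes a few lines to prove.
When $x$ and $y$ are the first two leaves to be joined in $R$, its right-hand side is, by induction, the number of moves made by $\findpath$, and this proves the theorem (Theorem~\ref{thm:main}).

The algorithm is that of \cite{CG}, and the description of moves by partitions is that of \cite{CEFBG}.
In lattice terms, gluing joins a chain with an atom, which is the usual inductive step in proofs of the Jordan--H\"older theorem; see for example Gr\"atzer and Nation \cite{GN}.
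Our contribution is to apply this step to every tree on an arbitrary path, which gives the lower bound directly.
All facts that we use are proved below.

\section{Definitions and background results}

Let $X$ be a set of $n \geq 2$ labels.
A \emph{tree} is a rooted binary tree with leaf set $X$ whose internal nodes carry distinct \emph{ranks} $1, \ldots, n-1$, increasing towards the root.
Leaves have rank $0$.
We write $(T)_t$ for the node of rank $t \geq 1$ in $T$, and call the set of leaves descending from a node its \emph{cluster}.

For $1 \leq t \leq n-2$, the following \emph{moves} are available at the nodes $u = (T)_t$ and $v = (T)_{t+1}$.
\begin{enumerate}
\item[(i)] If $u$ is not a child of $v$, the \emph{rank move} swaps the ranks of $u$ and $v$.
\item[(ii)] If $u$ is a child of $v$, an \emph{$\nni$ move} exchanges the subtree rooted at one of the two children of $u$ with the subtree rooted at the sibling of $u$, keeping all ranks.
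The results are the two other trees that become identical to $T$ when the edge $uv$ is shrunk to a node.
\end{enumerate}
The \emph{$\rnni$ graph} has the trees on $X$ as vertices, and two trees are \emph{neighbours} if they are one move apart.
We denote the distance in this graph by $d$.
The \emph{shortest path problem} asks, given $T$ and $R$, for a path of length $d(T,R)$ from $T$ to $R$.
As in \cite{CG}, the path is output as a list of moves.

Deleting all nodes of rank greater than $t$ from $T$ leaves a forest.
Let $T_t$ be the partition of $X$ into the leaf sets of its components.
Then $T_0$ consists of singletons, and $T_t$ arises from $T_{t-1}$ by merging two blocks into the cluster of $(T)_t$.
Conversely, every sequence of $n-1$ such merges describes exactly one tree.
We therefore identify a tree with its set of partitions,
\[
T = \{T_0, T_1, \ldots, T_{n-1}\},
\]
in which $T_t$ is the member with $n-t$ blocks.
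The two types of move now have a common description.

\begin{proposition}[\cite{CEFBG}]
\label{prop:moves}
Two trees are neighbours if and only if they differ in exactly one partition.
\end{proposition}

\begin{proof}
All trees share $T_0$ and $T_{n-1}$, so we fix $1 \leq t \leq n-2$ and list the partitions that can replace $T_t$.
If $(T)_t$ is not a child of $(T)_{t+1}$, then $T_{t+1}$ arises from $T_{t-1}$ by merging two disjoint pairs of blocks.
The only alternative to $T_t$ is to merge the other pair first, and this is the rank move.
Otherwise $T_{t+1}$ arises from $T_{t-1}$ by uniting three blocks $A$, $B$, and $C$, of which $T_t$ merges, say, $A$ and $B$.
The alternatives are to start with $A \cup C$ or with $B \cup C$, and these are the two $\nni$ moves.
\end{proof}

Let $x$ and $y$ be distinct leaves.
A partition $P$ \emph{separates} them if they lie in different blocks.
In that case $P^{xy}$ denotes the result of merging these two blocks, and otherwise $P^{xy} = P$.
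We write $r_{xy}(T)$ for the rank of the most recent common ancestor of $x$ and $y$ in $T$.
Thus $T_t$ separates $x$ and $y$ exactly when $t < r_{xy}(T)$.

\section{$\findpath$ algorithm}

The algorithm builds $R$ from the bottom up.
In iteration $k$ it takes two leaves that are joined at rank $k$ in $R$ and lowers their most recent common ancestor in the current tree $S$ to rank $k$.

\begin{algorithm}[H]
\caption{$\findpath(T,R)$}
\begin{algorithmic}[1]
\STATE $S := T$, $p := [\,]$
\FOR{$k = 1, \ldots, n-2$}
  \STATE choose leaves $x, y$ with $r_{xy}(R) = k$
  \WHILE{$r_{xy}(S) > k$}
    \STATE apply to $S$ the move that decreases $r_{xy}(S)$, and append it to $p$
  \ENDWHILE
\ENDFOR
\RETURN $p$
\end{algorithmic}
\end{algorithm}

\begin{proposition}[cf.\ {\cite[Proposition~1]{CG}}]
\label{prop:fp}
The move in line~5 exists, is unique, and decreases $r_{xy}(S)$ by exactly one.
$\findpath$ returns a path from $T$ to $R$, independent of the choices in line~3, in $\O(n^2)$ time.
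\end{proposition}

\begin{proof}
Let $r = r_{xy}(S) \geq 2$.
By Proposition~\ref{prop:moves}, a move that decreases $r$ replaces $S_{r-1}$ by a partition that does not separate $x$ and $y$, and changes nothing else.
The new partition arises from $S_{r-2}$ by one merge, so it can only be $S_{r-2}^{xy}$.
This replacement is valid because $S_{r-2}^{xy}$ refines $S_r$ and has one more block, and it decreases $r$ by one.

Suppose that $S_i = R_i$ for all $i < k$ when iteration $k$ starts, as is the case for $k = 1$.
Then $r_{xy}(S) \geq k$, and the iteration changes only partitions $S_i$ with $i \geq k$.
It stops with $r_{xy}(S) = k$, that is, with $S_k = S_{k-1}^{xy} = R_{k-1}^{xy} = R_k$.
Hence the path ends in $R$.
Throughout iteration $k$, the blocks of $x$ and $y$ in $S_{k-1}$ together form the cluster of $(R)_k$.
So the node being lowered is the most recent common ancestor of this cluster, whichever $x$ and $y$ are chosen.
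This is how the algorithm is phrased in \cite{CG}.

For the running time, store trees with parent and child pointers and an array of internal nodes indexed by rank; these can be built from lists of clusters in $\O(n^2)$ time.
At the start of an iteration, spend $\O(n)$ time to choose $x$ and $y$, mark them and their ancestors in $S$, and find their most recent common ancestor $v$.
To make a move, look at the node $u$ one rank below $v$.
If $u$ is not a child of $v$, swap their ranks.
Otherwise exchange the unmarked child of $u$ with the sibling of $u$, and set $v := u$.
This takes constant time and keeps the marks on the descendants of $v$ correct.
There are fewer than $n$ iterations, each with fewer than $n$ moves.
\end{proof}

We denote the returned path by $\fp(T,R)$ and its length by $|\fp(T,R)|$.

\section{$\findpath$ computes shortest paths}

In this section we define gluing, show how it interacts with moves, and deduce the main theorem.

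Let $n \geq 3$ and let $x, y$ be distinct leaves.
We regard a partition that does not separate $x$ and $y$ as a partition of the set of $n-1$ labels obtained from $X$ by identifying $x$ with $y$.
\emph{Gluing} $x$ and $y$ in a tree $T$ produces the set
\[
T^{xy} = \{P^{xy} : P \in T\}.
\]
The merge that $T$ performs at rank $r = r_{xy}(T)$ is that of the blocks of $x$ and $y$, so two partitions of $T$ have the same image:
\begin{equation}
\label{eqn:repeat}
T_{r-1}^{xy} = T_r^{xy}.
\end{equation}
Hence $T^{xy}$ consists of $T_0^{xy}, \ldots, T_{r-2}^{xy}, T_r, \ldots, T_{n-1}$.
These partitions have $n-1, n-2, \ldots, 1$ blocks and each refines the next, so $T^{xy}$ is a tree on $n-1$ leaves.
In the following example, $r = 3$ and the glued leaf is called $z$.
\[
\begin{array}{r@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
t & 0 & 1 & 2 & 3\\ \hline
T_t & a\,|\,x\,|\,y\,|\,b & ax\,|\,y\,|\,b & ax\,|\,yb & axyb\\
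T_t^{xy} & a\,|\,z\,|\,b & az\,|\,b & azb & azb
\end{array}
\]

\begin{proposition}
\label{prop:glue}
A move that changes $r_{xy}(T)$ changes it by one and does not change $T^{xy}$.
Any other move changes $T^{xy}$ by at most one move.
Consequently, for all trees $T$ and $R$,
\begin{equation}
\label{eqn:lower}
d(T,R) \geq |r_{xy}(T) - r_{xy}(R)| + d(T^{xy}, R^{xy}).
\end{equation}
\end{proposition}

\begin{proof}
Let $T$ and $U$ be neighbours, differing only in $T_t \neq U_t$.
The only partition of $T^{xy}$ that can be missing from $U^{xy}$ is $T_t^{xy}$, so the glued trees are equal or neighbours by Proposition~\ref{prop:moves}.

Now suppose that the move changes $r_{xy}$, say $r_{xy}(T) < r_{xy}(U)$.
Since $T_i \neq U_i$ whenever $r_{xy}(T) \leq i < r_{xy}(U)$, we have $r_{xy}(T) = t$ and $r_{xy}(U) = t+1$.
Applying \eqref{eqn:repeat} to each tree gives
\[
T_t^{xy} = T_{t-1}^{xy} \qquad\text{and}\qquad U_t^{xy} = U_{t+1}^{xy}.
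\]
So $T_t$ and $U_t$ can be left out when forming $T^{xy}$ and $U^{xy}$, and therefore $T^{xy} = U^{xy}$.

It follows that every path from $T$ to $R$ has at least $|r_{xy}(T) - r_{xy}(R)|$ moves that change $r_{xy}$, and at least $d(T^{xy}, R^{xy})$ other moves.
\end{proof}

\begin{theorem}[Collienne and Gavryushkin \cite{CG}]
\label{thm:main}
For all trees $T$ and $R$ on $n$ leaves, $\fp(T,R)$ is a shortest path.
In particular, the shortest path problem in the $\rnni$ graph can be solved in $\O(n^2)$ time.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:fp} it is enough to show that $|\fp(T,R)| \leq d(T,R)$.
We use induction on $n$.
For $n = 2$ there is only one tree.
For $n \geq 3$, let $x$ and $y$ be the children of $(R)_1$, so that $r_{xy}(R) = 1$.

The first iteration of $\findpath$ makes $r_{xy}(T) - 1$ moves.
Each of them changes $r_{xy}$, so by Proposition~\ref{prop:glue} they lead to a tree $S$ with $S^{xy} = T^{xy}$.
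From then on $x$ and $y$ remain the children of the node of rank $1$.
In such a tree, gluing just turns that node into a leaf and lowers the ranks of the other internal nodes by one.
Hence the remaining iterations are, move for move, the run of $\findpath$ on $T^{xy}$ and $R^{xy}$.
By the induction hypothesis and \eqref{eqn:lower},
\[
|\fp(T,R)| = r_{xy}(T) - 1 + d(T^{xy}, R^{xy}) \leq d(T,R). \qedhere
\]
\end{proof}

The proof also shows that the distance obeys the recursion
\begin{equation}
\label{eqn:recursion}
d(T,R) = r_{xy}(T) - 1 + d(T^{xy}, R^{xy}) \qquad \text{when } r_{xy}(R) = 1.
\end{equation}
From it we recover the diameter of the $\rnni$ graph \cite{CEFBG} and the optimality of the running time \cite[Corollary~1]{CG}.

\begin{corollary}
The $\rnni$ graph has diameter $(n-1)(n-2)/2$.
Hence every algorithm for the shortest path problem needs $\Omega(n^2)$ time in the worst case.
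\end{corollary}

\begin{proof}
Since $r_{xy}(T) - 1 \leq n-2$, recursion~\eqref{eqn:recursion} gives $d(T,R) \leq (n-2) + (n-3) + \cdots + 1$.
Let $T$ be the tree that merges $a_2, a_3, \ldots, a_n$ into the block of $a_1$ in this order, and let $R$ do so in the reverse order.
Then $r_{a_1a_n}(R) = 1$ and $r_{a_1a_n}(T) = n-1$, and gluing $a_n$ to $a_1$ gives the corresponding pair of trees on $n-1$ leaves.
So this pair attains the bound, and writing down a path between them takes $\Omega(n^2)$ time.
\end{proof}

\section{Where are equal weights needed?}

Collienne and Gavryushkin also consider the graph $\rnni(\rho)$, in which a rank move has weight $\rho$ and an $\nni$ move has weight $1$.
They show that $\findpath$ can miss the shortest paths whenever $\rho \neq 1$ \cite[Proposition~2]{CG}.
Our proof relies on $\rho = 1$ in two places.
First, the moves that change $r_{xy}$ are counted regardless of type, and another path may use different types from those that $\findpath$ uses.
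Second, gluing can change the type of a move.
In the example before Proposition~\ref{prop:glue}, replacing $ax\,|\,y\,|\,b$ by $a\,|\,x\,|\,yb$ is a rank move, but after gluing it replaces $az\,|\,b$ by $a\,|\,zb$, which is an $\nni$ move.
The argument therefore does not settle the complexity of the weighted problem, posed in \cite[Problem~1]{CG}.

\end{document}
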